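\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\a{\alpha}\def\e{\varepsilon}\def\la{\lambda}\def\om{\omega}
\def\D{{\mathbb D}}\def\cb{{\mathcal B}}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}

\begin{document}

\title[Equivalent forms of the Krzy\.z conjecture]{Equivalent forms of the Krzy\.z conjecture via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'{\i}n, Sawyer, Uriarte-Tuero, and Vukoti\'c proved that seventeen conditions on an extremal function for the Krzy\.z problem are equivalent, one of them being that the function is the conjectured one. We give a short, self-contained proof of their full theorem. A variation by one explicit Blaschke product, followed by the Schwarz lemma, shows that a single coefficient inequality identifies the extremal function. Each of the seventeen conditions gives that inequality in a few lines. No information on the structure of extremal functions is needed.
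\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Statement of the problem}. Let $\cb_\ast$ consist of the analytic functions $f(z)=\sum_{j\ge0}a_jz^j$ in the unit disk $\D$ with $0<|f|\le1$, and let $M_n$ be the supremum of $|a_n|$ over this class. The example
\[
 f_n(z)=\exp\frac{z^n-1}{z^n+1}=\frac1e+\frac2e\,z^n+\ldots
\]
gives $M_n\ge 2/e$. The supremum is attained, by the theorems of Montel and Hurwitz. Rotations of the variable and of the values then produce a function $f\in\cb_\ast$ with
\begin{equation}\label{eq-norm}
 a_0>0\,,\qquad a_n=M_n\,.
\end{equation}
In this paper \textit{extremal function\/} always means a member of $\cb_\ast$ satisfying \eqref{eq-norm}. Krzy\.z \cite{Kr} conjectured in 1968 that $f_n$ is the only one.

\medskip
\textbf{Earlier work}. The conjecture is known for $n\le5$ (see \cite{Sa} and the history in \cite{MSUV}), and the preprints \cite{Wi} and \cite{X} treat $n=6$ and $n=7$. Hummel, Scheinberg, and Zalcman \cite{HSZ} showed that every extremal function satisfies $a_n\ge2a_0$ and has a logarithm of the form
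\begin{equation}\label{eq-atoms}
 g(z)=\sum_{j=1}^N r_j\,\frac{\a_jz+1}{\a_jz-1}\,,\qquad N\le n\,,\quad r_j>0\,,
\end{equation}
with distinct points $\a_j$ of modulus one.

Mart\'{\i}n, Sawyer, Uriarte-Tuero, and Vukoti\'c \cite[Theorem~1]{MSUV} proved that the equality $a_n=2a_0$ is equivalent to $f=f_n$, as are fifteen other conditions. Their passage from $a_n=2a_0$ to $f=f_n$ uses the Fej\'er--Riesz factorization, the representation \eqref{eq-atoms}, the measures that give equality in Carath\'eodory's lemma, and a Vandermonde system. Other implications use the Riesz factorization, an inequality of Livingston, and a lemma on additive semigroups.

Among later papers, Stupin \cite{St} studies extremal functions and their uniqueness through the Fej\'er--Riesz and Carath\'eodory--Toeplitz theorems. MacDonald \cite{MD} finds further equivalent conditions. Instanes, Llinares, and Vukoti\'c \cite{ILV} apply the theorem of \cite{MSUV} to related extremal problems.

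\medskip
\textbf{Method and plan of the paper}. We reduce the whole theorem to one criterion: an extremal function equals $f_n$ as soon as
\[
 a_n\le 2a_0\max\{1,\log(1/a_0)\}\,.
\]
The main step is to insert the Blaschke product
\[
 z^k\,\frac{\e+z^{n-k}}{1+\overline\e z^{n-k}}
\]
into the first variation. It creates a term $\e z^k$ of arbitrary phase while changing the coefficient of $z^n$ only by $|\e|^2$. When $a_n=2a_0$, this forces $a_{n-k}=0$, and the Schwarz lemma then identifies $f$. None of the auxiliary results listed above is used.

Several ingredients are borrowed. The variation $fe^{su}$ and the inequality $a_n\ge2a_0$ go back to \cite{HSZ}. Lemma~\ref{lem-var} is \cite[Proposition~3(a),(b)]{MSUV}, and the pairing of Carath\'eodory's lemma with the maximum of $te^{-t}$ is also taken from that paper. Averaging over roots of unity is F.~Wiener's device. The Blaschke products above are familiar from the equality case of the Schwarz--Pick lemma; for $n=2$ they occur in the theory of subordination (see \cite{Ro} and \cite{St}). The conclusion of Lemma~\ref{lem-key} is known: it is the implication (a)\,$\Rightarrow$\,(b) of \cite{MSUV}, and it reflects the classical bound for the top coefficient of a non-negative trigonometric polynomial \cite{ES}. What we have not found elsewhere is its proof by these test functions, and the reduction of all the conditions to one criterion.

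Section~\ref{sec-prelim} proves the criterion and defines the objects that appear in the theorem. Section~\ref{sec-main} states the theorem and proves it.

\section{Preliminary results}\label{sec-prelim}

Fix $n\ge2$ and an extremal function $f$. Since $f$ is not constant, $0<|f|<1$ in $\D$, and we can write
\[
 f=e^g\,,\qquad g(z)=\sum_{j\ge0}b_jz^j\,,\qquad \re g<0\,,\qquad b_0=-t<0\,.
\]
Thus $a_0=e^{-t}$. The $n$-th Taylor coefficient of a function $v$ is denoted by $[z^n]v$.

\medskip
\textbf{Carath\'eodory's inequality}. If $v$ is analytic in $\D$, $\re v<0$, and $v(0)=-t$, then
\begin{equation}\label{eq-car}
 \bigl|[z^n]v\bigr|\le 2t\,.
\end{equation}
Indeed, for $0<r<1$ we have $r^n[z^n]v=\frac1\pi\int_0^{2\pi}\re v(re^{i\theta})\,e^{-in\theta}\,d\theta$, and the mean value of $|\re v|$ on each circle $|z|=r$ is $t$.

\medskip
\textbf{The first variation}. For $u(z)=\sum_{j\ge0}c_jz^j$ analytic in $\D$, put
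\[
 L(u)=\re\,[z^n](fu)=\re\,(a_nc_0+a_{n-1}c_1+\ldots+a_0c_n)\,.
\]

\begin{lem}\label{lem-var}
If $\re u<0$ in $\D$, then $L(u)\le0$. Moreover, $L(g)=0$.
\end{lem}

\begin{proof}
For $s\ge0$ we have $fe^{su}\in\cb_\ast$. Hence $\re\,[z^n](fe^{su})\le M_n$, with equality at $s=0$, and the derivative in $s$ at $0$, which is $L(u)$, cannot be positive. When $u=g$, all $s>-1$ are allowed, so the derivative vanishes.
\end{proof}

\textbf{A Blaschke product as a test function}. The next lemma is the heart of the proof.

\begin{lem}\label{lem-key}
We have $a_n\ge2a_0$. If equality holds, then $a_1=\ldots=a_{n-1}=0$.
\end{lem}

\begin{proof}
For $1\le k<n$ and complex $\e$ with $|\e|<1$, the function
\[
 w(z)=z^k\,\frac{\e+z^{n-k}}{1+\overline\e z^{n-k}}=\e z^k+(1-|\e|^2)z^n+O(z^{n+1})
\]
maps $\D$ into $\D$. Therefore
\[
 u=\frac{w-1}{w+1}=-1+2w-2w^2+\ldots
\]
has negative real part. For $j\ge2$ we have $w^j=\e^jz^{jk}+O(z^{n+1})$. So the coefficients of $u$ up to order $n$ differ by $O(|\e|^2)$ from those of $-1+2\e z^k+2z^n$, and Lemma~\ref{lem-var} gives
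\[
 0\ge L(u)=2a_0-a_n+2\re(\e a_{n-k})+O(|\e|^2)\,,\qquad \e\to0\,.
\]
Taking $\e=0$ yields $a_n\ge2a_0$. If $a_n=2a_0$, take $\e=\delta\,\overline{a_{n-k}}$ with small $\delta>0$. Then $2\delta|a_{n-k}|^2\le O(\delta^2)$, so $a_{n-k}=0$.
\end{proof}

\textbf{The criterion}. The Schwarz lemma now determines all of $f$.

\begin{prop}\label{prop-crit}
If $a_n\le2a_0$ or $a_n\le2ta_0$, then $f=f_n$.
\end{prop}

\begin{proof}
If $t>1$, then $2a_0<2ta_0=2te^{-t}<2/e\le a_n$, and neither hypothesis holds. Hence $t\le1$, and either hypothesis gives $a_n\le2a_0$. By Lemma~\ref{lem-key}, $f=a_0\bigl(1+2z^n+O(z^{n+1})\bigr)$, that is, $g=-t+2z^n+O(z^{n+1})$. Since $\re g<0$, the function
\[
 h=\frac{t+g}{t-g}=\frac{z^n}{t}+O(z^{n+1})
\]
maps $\D$ into $\D$. By the Schwarz lemma $|h(z)/z^n|\le1$, while this quotient equals $1/t\ge1$ at the origin. The maximum principle gives $t=1$ and $h(z)=z^n$. Thus $g(z)=(z^n-1)/(z^n+1)$.
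\end{proof}

\textbf{The objects that appear in the theorem}. The following definitions are those of \cite{MSUV}.

\smallskip
\textit{The associated polynomial}. Let $\la_1,\ldots,\la_n$ be the zeros, with multiplicity, of
\[
 P(z)=a_n+2a_{n-1}z+\ldots+2a_0z^n\,.
\]
Evaluating at the origin gives
\begin{equation}\label{eq-prod}
 a_n=2a_0\,(-1)^n\la_1\cdots\la_n\,.
\end{equation}

\textit{The Wiener transform}. With $\om=e^{2\pi i/n}$, set $W_nv(z)=\frac1n\sum_{j=0}^{n-1}v(\om^jz)$. This operation keeps exactly those terms of the Taylor series whose exponent is a multiple of $n$. In particular $W_nf(z)=H(z^n)$, where $H$ is bounded and $H(0)=a_0\ne0$. Let $B_0\in(0,1]$ be the value at $0$ of the normalized Blaschke product formed with the zeros of $H$. In other words, $B_0$ is the product of the moduli of these zeros, an empty product being $1$.

\smallskip
\textit{Inductive sets}. Comparing coefficients in $f'=fg'$ gives
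\begin{equation}\label{eq-rec}
 a_m=a_0b_m+\sum_{j=1}^{m-1}\frac jm\,a_{m-j}b_j\,,\qquad 1\le m\le n\,.
\end{equation}
Keep $a_0$ fixed, and regard \eqref{eq-rec} as a system in arbitrary complex numbers $a_1,\ldots,a_n,b_1,\ldots,b_n$. A set $K\subset\{1,\ldots,n-1\}$ is \textit{$n$-inductive\/} if every solution with $a_j=0$ for all $j\in K$ satisfies $a_n=a_0b_n$. It is \textit{exponentially $n$-inductive\/} if the same holds for every solution with $b_j=0$ for all $j\in K$.

\smallskip
\textit{Atoms}. The numbers $N$ and $r_j$ in condition (m) below refer to \eqref{eq-atoms}; they are determined by the poles and residues of $g$. We read (m) as including the assertion that $g$ has this form. By \cite{HSZ} that assertion is always true, but the proof does not use this fact. Expanding in geometric series and summing over the $n$-th roots of $-1$, we obtain
\begin{equation}\label{eq-pf}
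 \frac1n\sum_{\a^n=-1}\frac{\a z+1}{\a z-1}=-1-2\sum_{l\ge1}(-z^n)^l=\frac{z^n-1}{z^n+1}\,.
\end{equation}

\section{The equivalence theorem and its proof}\label{sec-main}

The conditions carry the same letters as in \cite[Theorem~1]{MSUV}.

\begin{thm}[Mart\'{\i}n, Sawyer, Uriarte-Tuero, Vukoti\'c]\label{thm-main}
Let $n\ge2$.

\smallskip\noindent
$\mathrm{(I)}$ For any extremal function $f=e^g$, in the notation of Section~\ref{sec-prelim}, each of these conditions implies all the others:
\begin{itemize}
\item[(a)] $a_n=2a_0$;
\item[(b)] $a_1=\ldots=a_{n-1}=0$ (equivalently, $b_1=\ldots=b_{n-1}=0$);
\item[(c)] $f=f_n$ (so that $M_n=2/e$);
\item[(d)] $I=\{j\colon 1\le j<n,\ a_j=0\}$ is $n$-inductive;
\item[(e)] $J=\{j\colon 1\le j<n,\ b_j=0\}$ is exponentially $n$-inductive;
\item[(f)] $g=(z^k\varphi-1)/(z^k\varphi+1)$, where $k\ge n/2$ is an integer and $\varphi$ is analytic in $\D$ with $|\varphi|\le1$;
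\item[(g)] $(-1)^n\la_1\cdots\la_n=1$;
\item[(h)] $|\la_1|=\ldots=|\la_n|=1$;
\item[(i)] $\la_1,\ldots,\la_n$ are the $n$-th roots of $-1$;
\item[(j)] $a_nb_0+a_0\re b_n=0$;
\item[(k)] $\re\,(a_1b_{n-1}+\ldots+a_{n-1}b_1)=0$;
\item[(l)] $a_n=a_0\re b_n$;
\item[(m)] $\re b_n=2|b_0|$, $N=n$, and $r_1=\ldots=r_n$;
\item[(n)] $B_0=1$;
\item[(o)] $W_nf$ has no zeros in $\D$;
\item[(p)] $W_nf=f$;
\item[(q)] $W_ng=g$.
\end{itemize}

\smallskip\noindent
$\mathrm{(II)}$ The extremal function is unique if and only if each extremal function satisfies one, and hence all, of the conditions (a)--(q).
\end{thm}

The two versions of (b) agree because $f=a_0e^{g-b_0}$, so that $f-a_0$ and $g-b_0$ vanish at the origin to the same order.

\begin{proof}
\underline{\textbf{Part (I)}}. We first check that (c) implies everything. We then show that each of the other conditions gives $a_n\le2a_0$ or $a_n\le2ta_0$, and hence (c) by Proposition~\ref{prop-crit}.

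\medskip
\fbox{(c) $\Rightarrow$ all:} Here $g=(z^n-1)/(z^n+1)$, and both $f$ and $g$ are functions of $z^n$. This gives (b), (f), (k), and (n)--(q). The values $a_0=1/e$, $a_n=2/e$, $b_0=-1$, $b_n=2$ give (a), (j), (l), and, together with \eqref{eq-pf}, also (m). Since $P(z)=\frac2e(1+z^n)$, we have (g)--(i). Finally, $I=J=\{1,\ldots,n-1\}$, so (d) and (e) follow from \eqref{eq-rec} with $m=n$.

\medskip
\fbox{(a), (g), (h), (i) $\Rightarrow a_n\le2a_0$:} For (a) there is nothing to prove. Each of the other three gives $|\la_1\cdots\la_n|=1$, and \eqref{eq-prod} applies.

\medskip
\fbox{(j), (k) $\Rightarrow a_n\le2a_0$:} The left-hand sides of (j) and (k) add up to $L(g)=0$, so either condition gives (j). By \eqref{eq-car}, $ta_n=a_0\re b_n\le2ta_0$.

\medskip
\fbox{(f) $\Rightarrow a_n\le2a_0$:} Put $w=z^k\varphi$. Near the origin,
\[
 f=e^{-1}\exp\bigl(2w-2w^2+O(w^3)\bigr)=e^{-1}\bigl(1+2w+O(w^3)\bigr)\,.
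\]
Since $3k>n$, we get $a_n=2a_0\,[z^n]w$. Cauchy's estimate gives $|[z^n]w|\le1$.

\medskip
\fbox{(b), (d), (e), (l) $\Rightarrow a_n\le2ta_0$:} The coefficients of $f$ and $g$ solve \eqref{eq-rec}, so each of (b), (d), (e) gives $a_n=a_0b_n$, and therefore (l). By \eqref{eq-car}, $a_n=a_0\re b_n\le2ta_0$.

\medskip
\fbox{(m), (p), (q) $\Rightarrow$ (b):} Under (p) or (q), one of $f$ and $g$ is a power series in $z^n$, which gives (b). Under (m), the equality $\re b_n=2|b_0|$ reads $-2\sum_j r_j\re\a_j^n=2\sum_j r_j$. Hence $\a_j^n=-1$ for every $j$, and the $n$ distinct points $\a_j$ are all the $n$-th roots of $-1$. The weights are equal, so \eqref{eq-pf} shows that $g$ is a power series in $z^n$.

\medskip
\fbox{(n), (o) $\Rightarrow a_n\le2ta_0$:} Both conditions say that $H$ has no zeros in $\D$. Then $0<|W_nf|<1$, so $W_nf$ has an analytic logarithm
\[
 \log W_nf(z)=-t+\frac{a_n}{a_0}\,z^n+\ldots
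\]
with negative real part. By \eqref{eq-car}, $a_n/a_0\le2t$.

\bigskip
\underline{\textbf{Part (II)}}. If $f$ is extremal, so is $f(\om z)$, which has the same coefficients $a_0$ and $a_n$. Uniqueness therefore gives $f(\om z)=f(z)$, and (p) follows. Conversely, if each extremal function satisfies one of the conditions, then each equals $f_n$ by Part (I).
\end{proof}

\textbf{Final remarks}.
\begin{itemize}
\item
The argument for (f) only needs $k>n/3$. This extension is also contained in MacDonald's theorem that $a_1=\ldots=a_{\lfloor n/3\rfloor}=0$ implies $f=f_n$; see \cite{MD} and \cite{ILV}.

\item
The equality of the weights can be dropped from (m). Let $u_j=(\a_jz+1)/(\a_jz-1)$. By Lemma~\ref{lem-var}, $L(u_j)\le0$ and $\sum_j r_jL(u_j)=L(g)=0$, so every $L(u_j)$ vanishes. The other two hypotheses in (m) still make the $\a_j$ the $n$-th roots of $-1$. Applying $L$ to \eqref{eq-pf} then gives $2a_0-a_n=0$. A much deeper result, obtained by combining \cite{AM} with the preprint \cite{LZ}, is that the conjecture holds if every extremal function has $N=n$.

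\item
We make no claim on the conjecture itself. By Proposition~\ref{prop-crit}, any extremal function other than $f_n$ would have to satisfy the strict inequality $a_n>2a_0\max\{1,\log(1/a_0)\}$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, The Krzy\.z conjecture and an entropy conjecture, \textit{J. Anal. Math.} \textbf{144} (2021), 207--226.

\bibitem{ES} E. Egerv\'ary and O. Sz\'asz, Einige Extremalprobleme im Bereiche der trigonometrischen Polynome, \textit{Math. Z.} \textbf{27} (1928), 641--652.

\bibitem{HSZ} J. A. Hummel, S. Scheinberg, and L. Zalcman, A coefficient problem for bounded nonvanishing functions, \textit{J. Anal. Math.} \textbf{31} (1977), 169--190.

\bibitem{ILV} S. M. Instanes, A. Llinares, and D. Vukoti\'c, On extremal problems related to the Krzy\.z conjecture, preprint, 2026, arXiv:2610.23817.

\bibitem{Kr} J. Krzy\.z, Coefficient problem for bounded nonvanishing functions, \textit{Ann. Polon. Math.} \textbf{20} (1968), 314.

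\bibitem{LZ} J. Lei and T. Zhang, Proof of the Agler--McCarthy entropy conjecture, preprint, 2026, arXiv:2605.03949.

\bibitem{MD} S. F. MacDonald, Structural aspects of extremal functions in the Krzy\.z conjecture, preprint, 2026, arXiv:2605.08411.

\bibitem{MSUV} M. J. Mart\'{\i}n, E. T. Sawyer, I. Uriarte-Tuero, and D. Vukoti\'c, The Krzy\.z conjecture revisited, \textit{Adv. Math.} \textbf{273} (2015), 716--745.

\bibitem{Ro} W. Rogosinski, On the coefficients of subordinate functions, \textit{Proc. London Math. Soc.} (2) \textbf{48} (1943), 48--82.

\bibitem{Sa} N. Samaris, A proof of Krzy\.z's conjecture for the fifth coefficient, \textit{Complex Var. Theory Appl.} \textbf{48} (2003), 753--766.

\bibitem{St} D. L. Stupin, Some properties of extremal functions in the Krzyz problem, preprint, 2025, arXiv:2504.10223.

\bibitem{Wi} F. Wikstr\"om, A computer-assisted proof of Krzy\.z's conjecture for the sixth coefficient, preprint, 2026, arXiv:2610.15206.

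\bibitem{X} X. Xie, Krzy\.z's conjecture for the seventh coefficient, preprint, 2026, arXiv:2611.00397.

\end{thebibliography}

\end{document}
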